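\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter\inner{\langle}{\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\vspan}{Span}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of rigidity for MUBs and $k$-nets]{A short proof of rigidity for \\ mutually unbiased bases and $k$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Collections of mutually unbiased bases (MUBs) and classical $k$-nets are both instances of the \textit{$k$-nets over an algebra} of Nietert, Szil\'agyi and Weiner. These authors proved that a $k$-net of order $d$ with $k \leq \sqrt{d}$ is rigid: every orthogonal projection of normalized trace $1/d$ in its linear span is one of its lines. We prove their theorem, in full generality, by an orthogonal expansion, one application of the Cauchy--Schwarz inequality and the cancellation of a common factor. The case distinction, third-moment estimates, Lagrange multipliers and auxiliary inequalities of the original argument are not needed.

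A few more lines extend the theorem to $k < \sqrt{d}+1$, the range of Bruck's uniqueness theorem for classical nets, with the single exception $k=d=2$. They also describe the counterexamples at $k=\sqrt{d}+1$ when $d \geq 9$.
\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setlength{\parskip}{\medskipamount}

\section{Introduction}\label{sec:intro}

Orthonormal bases of $\C^d$ are \textit{mutually unbiased} when $\abs{\inner{\mathbf{e},\mathbf{f}}}^2 = 1/d$ for any two vectors $\mathbf{e},\mathbf{f}$ taken from different bases. For $d \geq 2$ there can be at most $d+1$ such bases, and a collection of this size is called \textit{complete}. Complete collections exist whenever $d$ is a prime power \cite{wootters89}; for other dimensions, see the survey \cite{review}. This note concerns the extent to which a complete collection is determined by a part of it, a question first studied in finite geometry.

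\subsection{Combinatorial $k$-nets}

A classical \textit{$k$-net of order $d$} is given by $k$ partitions of a set of $d^2$ points, each into $d$ \textit{lines} of size $d$, such that lines from different partitions share exactly one point. The partitions are the \textit{parallel classes}, and a net with $d+1$ of them is an affine plane. Bruck \cite{bruck} showed that a net which lacks $k < \sqrt{d}+1$ parallel classes can be completed to an affine plane in at most one way. At $k = \sqrt{d}+1$ uniqueness can fail, since the missing lines may be replaceable by subplanes of order $\sqrt{d}$; see Ostrom \cite{ostrom}.

\subsection{Generalized rigidity}

Nietert, Szil\'agyi and Weiner \cite{nsw} defined $k$-nets over a finite-dimensional $C^*$-algebra. Their lines are orthogonal projections: indicator functions for a classical net, and projections onto basis vectors for a collection of MUBs. The main theorem of \cite{nsw} says that, for $k \leq \sqrt{d}$, the span of a $k$-net of order $d$ contains no projection of the size of a line other than the lines themselves. As a consequence, $d+1-k$ MUBs have at most one completion.

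The proof in \cite{nsw}, the only earlier one we know of, splits the given projection into components belonging to the parallel classes and finds a gap in the spectrum of a large component. Two cases arise, according to whether some eigenvalue lies above the gap. Both are excluded by third-moment estimates, with the help of three Lagrange multiplier arguments and two inequalities verified in an appendix.

\subsection{A shorter argument and its consequences}

Our proof fits into a few sentences. Let $P$ be the given projection, let $Q$ be the line closest to it, and let $p \in [0,1]$ be their normalized overlap, so that $p=1$ means $P=Q$. Averaging gives $p \geq 1/k$, and the Cauchy--Schwarz inequality gives
\begin{equation*}
    p(1-p) \leq \frac{k-1}{d}\,(1-p^2).
\end{equation*}
If $P \neq Q$, we cancel $1-p$ and obtain $d \leq k^2-1$.

The orthogonal expansion we start from is that of \cite{nsw}, and an equivalent form of our Cauchy--Schwarz estimate occurs there as an intermediate step towards the spectral gap. What is new is the observation that this estimate, which we derive directly, already finishes the proof. Remark \ref{rem:comparison} gives the precise comparison.

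Section \ref{sec:framework} fixes the notation, and Section \ref{sec:rigidity} contains the proof, which uses no result of \cite{nsw}. Section \ref{sec:bruck} is a supplement. In it we replace $k \leq \sqrt{d}$ by Bruck's bound, an improvement that was anticipated and tested numerically in \cite[Remark 1]{nsw} but not proved there.

\section{The common framework}\label{sec:framework}

Throughout, $\mathfrak{A}$ is a finite-dimensional $C^*$-algebra with unit $I$ and canonical normalized trace $\tau$. All we need is that $\tau(I)=1$, that $\tau(XY)=\tau(YX)$, and that $\inner{X,Y}=\tau(X^*Y)$ is an inner product. Its norm is denoted by $\norm{\cdot}_2$. By a \textit{projection} we mean an element $P=P^2=P^*$ of $\mathfrak{A}$.

\begin{definition}[\cite{nsw}]
A \textit{$k$-net of order $d$ over $\mathfrak{A}$} is a set $\mathcal{N}$ of projections (\textit{lines}), partitioned into \textit{parallel classes} $\mathcal{N}_1,\dots,\mathcal{N}_k$ of $d$ lines each, such that
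\begin{enumerate}[(i)]
    \item the lines of each class sum to $I$, and any two of them have product zero;
    \item $\tau(QR)=1/\dim(\mathfrak{A})$ for lines $Q,R$ of different classes.
\end{enumerate}
\end{definition}

For $k \geq 2$, summing (ii) over two classes gives $\dim(\mathfrak{A})=d^2$, and summing it over one class then shows that every line has trace $1/d$. For $k=1$ we take this value of the trace to be part of the definition, as is implicit in \cite{nsw}. Classical nets are the case of the algebra of functions on $d^2$ points, and MUBs are the case $\mathfrak{A}=M_d(\C)$.

The span $\mathcal{A}_j$ of $\mathcal{N}_j$ is a *-subalgebra containing $I$. The lines of $\mathcal{N}_j$ form an orthogonal basis of it, each having squared norm $1/d$. Extending (ii) bilinearly, we get
\begin{equation}\label{eq:quasi}
    \tau(XY)=\tau(X)\tau(Y) \qquad (X \in \mathcal{A}_i,\ Y \in \mathcal{A}_j,\ i \neq j).
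\end{equation}
Hence $\vspan(\mathcal{N})$ is the orthogonal direct sum of $\C I$ and the traceless parts of $\mathcal{A}_1,\dots,\mathcal{A}_k$.

\section{The rigidity theorem}\label{sec:rigidity}

The following two statements are Theorem 1 and Corollary 1 of \cite{nsw}.

\begin{theorem}\label{thm:rigidity}
Every projection $P$ with $\tau(P)=1/d$ in the span of a $k$-net $\mathcal{N}$ of order $d$ belongs to $\mathcal{N}$, provided that $k \leq \sqrt{d}$.
\end{theorem}

\begin{corollary}\label{cor:completion}
Let $k \leq \sqrt{d}$, and let a $(d+1-k)$-net $\mathcal{N}$ of order $d$ be contained in a $(d+1)$-net $\widetilde{\mathcal{N}}$. Then $\widetilde{\mathcal{N}} \setminus \mathcal{N}$ is the set of all projections $P$ with $\tau(PR)=1/d^2$ for every $R \in \mathcal{N}$. In particular, $\mathcal{N}$ determines $\widetilde{\mathcal{N}}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
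Give each line $R$ the \textit{weight} $p_R = d\,\tau(PR) = d\norm{PR}_2^2 \geq 0$. The weights in each parallel class add up to $d\,\tau(P)=1$. Put
\begin{equation*}
    c=\frac{k-1}{d}, \qquad s_j=\sum_{R \in \mathcal{N}_j} p_R^2, \qquad A_j=\sum_{R \in \mathcal{N}_j} p_R R-\frac{1}{d}I.
\end{equation*}
The component of $P$ in $\mathcal{A}_j$ is $\sum_{R \in \mathcal{N}_j} p_R R$, and $A_j$ is its traceless part. Since $P \in \vspan(\mathcal{N})$, it follows that
\begin{equation}\label{eq:expansion}
    P=\frac{1}{d}I+\sum_{j=1}^k A_j=\sum_{R \in \mathcal{N}} p_R R-cI.
\end{equation}
Multiplying by $dP$ and taking the trace, we find
\begin{equation}\label{eq:sum}
    s_1+\dots+s_k=1+c.
\end{equation}

Now take any line $Q$, say $Q \in \mathcal{N}_r$, and write $p=p_Q$. As $(\frac{1}{d}I+A_r)Q=pQ$, equation \eqref{eq:expansion} gives
\begin{equation*}
    (P-pI)Q=\sum_{j \neq r} A_jQ.
\end{equation*}
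Using $P^2=P$ on the left, and \eqref{eq:quasi} with $A_j^2 \in \mathcal{A}_j$ on the right, we compute
\begin{align*}
    \norm{(P-pI)Q}_2^2 &= (1-2p)\tau(PQ)+p^2\tau(Q)=\frac{p(1-p)}{d},\\
    \norm{A_jQ}_2^2 &= \tau(A_j^2Q)=\tau(A_j^2)\tau(Q)=\frac{1}{d^2}\Big(s_j-\frac{1}{d}\Big).
\end{align*}
By Cauchy--Schwarz, the squared norm of a sum of $k-1$ vectors is at most $k-1$ times the sum of their squared norms. Together with \eqref{eq:sum}, this yields
\begin{equation}\label{eq:key}
    p(1-p) \leq c\sum_{j \neq r}\Big(s_j-\frac{1}{d}\Big)=c\,(1-s_r).
\end{equation}

Finally, choose $Q$ of largest weight. Then every $s_j$ is at most $p$, so $p \geq 1/k$ by \eqref{eq:sum}. Suppose that $P \neq Q$. As $\norm{P-Q}_2^2=2(1-p)/d$, we have $p<1$. We may therefore insert $s_r \geq p^2$ into \eqref{eq:key} and divide by $1-p^2$, obtaining
\begin{equation*}
    \frac{k-1}{d}=c \geq \frac{p}{1+p} \geq \frac{1}{k+1}.
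\end{equation*}
Thus $d \leq k^2-1$, contrary to $k \leq \sqrt{d}$. Hence $P=Q \in \mathcal{N}$.
\end{proof}

The corollary follows by the same dimension count as in \cite{nsw}.

\begin{proof}[Proof of Corollary \ref{cor:completion}]
The lines of the $k$-net $\widetilde{\mathcal{N}} \setminus \mathcal{N}$ satisfy the trace condition by definition. Conversely, let $P$ satisfy it. Summing over a parallel class of $\mathcal{N}$ gives $\tau(P)=1/d$, so $P-\frac{1}{d}I$ is orthogonal to $\vspan(\mathcal{N})$. Now $\vspan(\widetilde{\mathcal{N}})$ has dimension $1+(d+1)(d-1)=d^2$, so it is all of $\mathfrak{A}$. By the orthogonal decomposition of Section \ref{sec:framework}, $P$ lies in the span of $\widetilde{\mathcal{N}} \setminus \mathcal{N}$, and Theorem \ref{thm:rigidity} applies.
\end{proof}

\begin{remark}\label{rem:comparison}
Under the substitution $\lambda=p-1/d$ and $t_r^2=(ds_r-1)/(d-1)$, inequality \eqref{eq:key} becomes
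\begin{equation*}
    \lambda^2-\frac{d-2}{d}\lambda+\frac{d-1}{d^2}\big(k-2-(k-1)t_r^2\big) \geq 0.
\end{equation*}
This is obtained in the proof of \cite[Lemma 1]{nsw}, by squaring the expansion of $P$ and estimating the mixed terms. At that point $t_r^2$ is replaced by the constant lower bound $1/k$. This discards the fact that both sides of \eqref{eq:key} vanish at $P=Q$, so projections close to a line can no longer be ruled out. The bound $s_r \geq p^2$ keeps the common zero, and this is why everything after that point in the original proof can be dropped.

We also note that, for MUBs, \eqref{eq:sum} is the case of equality in a known bound on sums of squared probabilities \cite{wu09}.
\end{remark}

\section{Bruck's bound and the critical case}\label{sec:bruck}

The assumption $k \leq \sqrt{d}$ was not used in deriving \eqref{eq:expansion}, \eqref{eq:sum} and \eqref{eq:key}. Applying \eqref{eq:key} in every parallel class gives a stronger result.

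\begin{theorem}\label{thm:bruck}
Let $P$ be a projection with $\tau(P)=1/d$ in the span of a $k$-net $\mathcal{N}$ of order $d$.
\begin{enumerate}[(i)]
    \item If $k<\sqrt{d}+1$ and $(k,d) \neq (2,2)$, then $P \in \mathcal{N}$.
    \item If $k=\sqrt{d}+1$, $d \geq 9$ and $P \notin \mathcal{N}$, then
    \begin{equation*}
        P=\frac{1}{\sqrt{d}}\Big(\sum_{R \in \mathcal{M}} R-I\Big)
    \end{equation*}
    for a set $\mathcal{M} \subset \mathcal{N}$ containing exactly $\sqrt{d}$ lines of each parallel class.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $P \notin \mathcal{N}$, so that all weights are less than $1$. For a given class $\mathcal{N}_r$, write $s=s_r$ and let $p$ be the largest weight in the class. Then $p^2 \leq s \leq p<1$.

Suppose first that $c \leq 1/3$. As before, \eqref{eq:key} gives $p/(1+p) \leq c$, whence $p \leq 1/2$. Since $t(1-t)$ is strictly increasing on $[0,1/2]$,
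\begin{equation*}
    s(1-s) \leq p(1-p) \leq c\,(1-s).
\end{equation*}
So $s \leq c$, with equality only if $p=s$. Summing over the classes, we get $1+c \leq kc$ from \eqref{eq:sum}, that is, $d \leq (k-1)^2$. This proves (i) when $c \leq 1/3$.

In the situation of (ii) we have $c=1/\sqrt{d} \leq 1/3$ and $1+c=kc$. Hence $p=s=c$ in every class. From $\sum_{R \in \mathcal{N}_r} p_R(p-p_R)=p-s=0$ we see that each weight is $0$ or $1/\sqrt{d}$. The weights of a class add up to $1$, so (ii) follows from \eqref{eq:expansion}.

It remains to prove (i) when $c>1/3$, that is, when $(k-1)^2<d<3(k-1)$. Apart from $(2,2)$, the only such pair is $(k,d)=(3,5)$, with $c=2/5$. By \eqref{eq:sum}, some class has $s>2/5$. Its four remaining weights add up to $1-p$, so $s \geq p^2+(1-p)^2/4$. Inserting this into \eqref{eq:key} and cancelling $1-p$ gives $p \leq (3+5p)/10$. Thus $2/5<s \leq p \leq 3/5$, and $p(1-p) \geq 6/25>c\,(1-s)$, contradicting \eqref{eq:key}.
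\end{proof}

With Theorem \ref{thm:bruck} in place of Theorem \ref{thm:rigidity}, the proof of Corollary \ref{cor:completion} works unchanged for $k<\sqrt{d}+1$, $(k,d) \neq (2,2)$. In this range, then, a unit vector unbiased to all but $k$ bases of a complete collection of MUBs is a multiple of a vector of one of those $k$ bases.

\begin{remark}
Neither hypothesis of (i) can be dropped. The two MUBs of $\C^2$ given by $\{(1,0),(0,1)\}$ and $\{(1,\pm 1)/\sqrt{2}\}$ form a $2$-net whose span consists of all symmetric matrices, and so contains every real rank-one projection. Counterexamples with $k=\sqrt{d}+1$ are constructed in \cite[Example 2]{nsw} whenever $d$ is the square of an odd prime. For a classical net, the projections in (ii) are indicator functions of subplanes of order $\sqrt{d}$, familiar from \cite{ostrom}. Part (ii) shows that the same formula describes the counterexamples over every algebra, and in particular for MUBs.
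\end{remark}

\end{document}
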